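\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tt}{\mathrm{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Scholze's functor and automorphic induction]{Scholze's functor, automorphic induction, and local-global compatibility over arbitrary number fields}
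\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Scholze's mod $p$ Jacquet-Langlands functor for $\GL_n$ commutes with Tate cohomology for elliptic elements of order $p$ modulo the centre, the effect on the Galois side being induction. This gives a non-vanishing criterion with no genericity hypothesis and a purely local way to find Galois representations in the functor. As an application we obtain, for certain monomial Galois representations, a local-global compatibility at $p$ for the completed cohomology of $\PGL_n$ over any number field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L/\mathbb{Q}_p$ be a finite extension and $D$ the central division algebra over $L$ of invariant $1/n$. Scholze \cite{Sch18} attaches to a smooth mod $p$ representation $\pi$ of $\GL_n(L)$ the representations
$$\cS^j_L(\pi)=H^j_{\text{\'et}}(\PP^{n-1}_{\mathbb{C}_p},\cF_\pi)$$
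of $W_L\times D^\times$, where $W_L$ is the Weil group. One hopes that these realize the mod $p$ Langlands and Jacquet-Langlands correspondences together. The construction is local, but most of what is known about the Galois action comes from $p$-adic uniformization of Shimura varieties. This is due to Scholze for $n=2$, and to Liu \cite{Liu21} and Liu-Qian \cite{LQ21} for $n>2$. The detailed results for $\GL_2(\mathbb{Q}_p)$ in \cite{Pas22} and \cite{HW24} also use global input.

If $\cS_L$ realizes a Langlands correspondence, then it should be functorial, and it should be compatible with the cohomology of arithmetic groups whether or not a Shimura variety is present. We prove a result in each of these directions.

Put $k=\overline{\mathbb{F}}_p$. Let $E=L(\gamma)$ be a field extension of degree $e>1$ with
$$\gamma^p=a\in L^\times .$$
Thus either $E=L(a^{1/p})$ has degree $p$, or $E=L(\zeta_p)$. For $p=2$ every quadratic extension is of this form. Suppose $n=me$, and embed $E$ in $M_n(L)$ and in $D$. The centralizers of $\gamma$ are $\GL_m(E)$ and $D_E^\times$, where $D_E$ is the division algebra over $E$ of invariant $1/m$.

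Let $A$ be a $k$-representation of $\GL_n(L)$ or $D^\times$ with central character $\omega$. Let $\lambda\in k$ be the $p$-th root of $\omega(a)$. Then $\theta=\lambda^{-1}\gamma$ satisfies $\theta^p=1$ on $A$. With $N=1+\theta+\dots+\theta^{p-1}$, the Tate cohomology groups
$$\Tt^0(A)=\ker(1-\theta)/NA,\qquad \Tt^1(A)=\ker(N)/(1-\theta)A$$
are representations of the centralizer of $\gamma$. We read the index of $\Tt^i$ modulo $2$. Our first result says that, in the derived sense, $\Tt\circ\cS_L=\Ind_{W_E}^{W_L}\circ\,\cS_E\circ\Tt$.

\begin{theorem}\label{main}
Let $\pi$ be a smooth $k$-representation of $\GL_n(L)$ with a central character. There are two first quadrant spectral sequences of $W_L\times D_E^\times$-representations, functorial in $\pi$ and with the same abutment. In each total degree $r\geq 2n-1$ their $E_2$-terms are, respectively,
$$\Tt^{r-j}\big(\cS^j_L(\pi)\big),\quad 0\leq j\leq 2n-2,$$
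and
$$\Ind_{W_E}^{W_L}\cS^j_E\big(\Tt^{r-j}(\pi)\big),\quad 0\leq j\leq 2m-2 .$$
\end{theorem}

For $m=1$ the functor $\cS_E$ is local class field theory. We write $\rec_E:W_E\to E^\times$ for the reciprocity map, normalized as in Section \ref{review}. For a smooth character $\chi$ of $E^\times$ we put $I(\chi)=\Ind_{W_E}^{W_L}(\chi\circ\rec_E)$.

\begin{corollary}\label{local}
Suppose $[E:L]=n$, and let $\chi$ be a character of $E^\times$ occurring in $\Tt^0(\pi)$ or $\Tt^1(\pi)$.
\begin{enumerate}
\item Every irreducible constituent of $I(\chi)$ is a subquotient of some $\cS^j_L(\pi)$. In particular Scholze's functor does not kill any representation with non-zero Tate cohomology.
\item Suppose that $\cS^j_L(\pi)$ is non-zero for only one $j$, and is then of the form $\rho\otimes\tau$ with $\rho$ an $n$-dimensional representation of $W_L$ and $\tau$ a representation of $D^\times$. Then $\rho\cong I(\chi)$.
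\end{enumerate}
\end{corollary}

Here $\pi$ may be supersingular, and it need not be admissible or of global origin. Part (2) recovers $\rho$ together with its extension classes. Corollary \ref{unitary} gives a consequence for the eigenspaces studied in \cite{Liu21}.

We now pass to a global setting. Let $F$ be any number field and $v$ a place above $p$. Let $\tilde H^i$ be the cohomology with coefficients in $k$ of the locally symmetric spaces of $\PGL_n/F$, completed at $v$, for a fixed level $K^v$ away from $v$ (see Section \ref{globalsetup}). Let $F'=F(\gamma)$ be an extension of degree $n>1$ such that $\gamma^p\in F^\times$ and $F'\otimes_FF_v$ is a field. Let $\chi$ be a smooth $k$-valued character of $\A_{F',f}^\times/F'^\times\A_{F,f}^\times$, and let
$$\bar r=\Ind_{\Gal_{F'}}^{\Gal_F}(\chi\circ\rec_{F'}):\Gal_F\to\GL_n(k).$$

\begin{theorem}\label{global}
Let $\fm$ be the maximal ideal of the Hecke algebra attached to $\bar r$. For a suitable $K^v$ and some $i$, the eigenspace $\tilde H^i[\fm]$ has an irreducible admissible subquotient $\sigma$ such that every irreducible constituent of $\bar r|_{W_{F_v}}$ is a subquotient of $\bigoplus_j\cS^j_{F_v}(\sigma)$. The same conclusion holds with $\tilde H^i_\fm$ in place of $\sigma$.
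\end{theorem}

There is no restriction on the signature of $F$ or on the local field $F_v$. No self-duality, vanishing of cohomology or flatness is assumed. For comparison, Ivan\v{c}i\'c \cite{Iva26} studies the compatibility of the completed cohomology of $\GL_2$ over CM fields with the $p$-adic Langlands correspondence for $\GL_2(\mathbb{Q}_p)$.

\begin{remark}
The use of Smith theory to produce functorial transfers is due to Treumann-Venkatesh \cite{TV16}. Feng \cite{Fen23} studied the compatibility of Tate cohomology with Fargues-Scholze parameters for coefficients of characteristic $\ell\neq p$, and Theorem \ref{main} is an analogue for $\ell=p$. The construction of the eigenclass in Proposition \ref{eigenclass} is a case of the method of \cite{TV16}, and for $\GL_{p-1}(\mathbb{Z})$ the idea goes back to Ash \cite{Ash92}. What is new here is the relation with the Galois action on Scholze's functor.
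\end{remark}

\begin{remark}
These results fall short of the central open problem of the subject, which is whether a Hecke eigenspace depends only on the local Galois representation (see \cite{BHH26}). Nor do they show that $\cS_L$ is non-zero on every supersingular representation. They give information only when Tate cohomology is non-zero, and Theorem \ref{global} concerns only the monomial representations $\bar r$ above. It also does not exclude further Galois constituents in $\cS^j_{F_v}(\sigma)$.
\end{remark}

The paper is arranged as follows. Section \ref{review} recalls Scholze's construction, and Section \ref{fixed} describes the fixed points of $\gamma$ on the period space. Section \ref{smith} contains a localization lemma. The local results are proved in Section \ref{proofs}. Section \ref{globalsetup} constructs the global eigenclass, and Section \ref{lgc} deduces the local-global statements.

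\section{Review of Scholze's construction}\label{review}

Put $C=\mathbb{C}_p$ and $G=\GL_n(L)$. We use the description of the Lubin-Tate tower by vector bundles, for which see \cite{SW13} and \cite[Lectures 23, 24]{SW20}.

For a perfectoid space $S$ over $C$, let $X_{S,L}$ be the relative Fargues-Fontaine curve of $S^\flat$ with coefficients in $L$. It contains $S$ as a divisor, which we call $\infty$. The Lubin-Tate space $\cM_L$ of infinite level over $C$ parametrizes the injections
$$u:\cO^n\hookrightarrow\cO(1/n)$$
on $X_{S,L}$ whose cokernel is a line bundle on $\infty$. The group $G\times D^\times$ acts by $(g,d)u=d\circ u\circ g^{-1}$. In particular
\begin{equation}\label{centre}
(z,z)\text{ acts trivially on }\cM_L\text{ for all }z\in L^\times .
\end{equation}
Let $V$ be the fibre of $\cO(1/n)$ at $\infty\in X_{C,L}$, and let $\PP_L\cong\PP^{n-1}_C$ be the adic space of one-dimensional quotients of $V$. The Gross-Hopkins period map $\cM_L\to\PP_L$ sends $u$ to its cokernel. It is a $D^\times$-equivariant pro-\'etale $G$-torsor.

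An element of $W_L$ acts on $C^\flat$. After composing with the appropriate power of Frobenius, this action becomes $\overline{\mathbb{F}}_p$-linear. It then preserves $\infty$ and the bundles $\cO^n$ and $\cO(1/n)$. This defines actions of $W_L$ on $\cM_L$ and $\PP_L$ which are semilinear over $C$ and commute with $G\times D^\times$. They are the actions given by the Weil descent datum.

For a smooth $k$-representation $\pi$ of $G$, define a sheaf on $(\PP_L)_{\text{\'et}}$ by
$$\cF_\pi(U)=\mathrm{Map}_{\mathrm{cont},G}\big(|U\times_{\PP_L}\cM_L|,\pi\big).$$
It is $W_L\times D^\times$-equivariant.

\begin{proposition}[{\cite[Proposition 3.1]{Sch18}}]\label{stalk}
The functor $\pi\mapsto\cF_\pi$ is exact. Evaluation at a geometric point of $\cM_L$ identifies the stalk of $\cF_\pi$ at its image with $\pi$.
\end{proposition}

The statement in \cite{Sch18} is for admissible $\pi$, but the proof uses only smoothness; see also \cite{HM22}. We put $\cS^j_L(\pi)=H^j_{\text{\'et}}(\PP_L,\cF_\pi)$. By \eqref{centre}, if $\pi$ has central character $\omega$ then the centre of $D^\times$ acts on $\cF_\pi$ by $\omega$.

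The same definitions for the pair $(E,m)$ give $\cM_E$, $\PP_E$, sheaves $\cF^E_A$ and functors $\cS_E^j$. Here we fix an $L$-embedding $\iota_0:E\to C$.

When $m=1$, the space $\PP_E$ is a point and $|\cM_E|$ is an $E^\times$-torsor. Hence for a smooth representation $A$ of $E^\times$ we have
\begin{equation}\label{rankone}
\cS^0_E(A)\cong A,\qquad \cS^j_E(A)=0\quad(j>0).
\end{equation}
The group $D_E^\times=E^\times$ acts on $\cS^0_E(A)$ by the given action, and $W_E$ acts through a homomorphism $\rec_E:W_E\to E^\times$. By Lubin-Tate theory this is the reciprocity map of local class field theory, in one of its two usual normalizations. We use that normalization throughout, also globally, and $\mathrm{Frob}$ denotes a Frobenius element corresponding to a uniformizer.

\section{Fixed points on the period space}\label{fixed}

Let $\nu:X_{S,E}=X_{S,L}\otimes_LE\to X_{S,L}$ be the natural finite \'etale map. The bundle $\nu_*\cO(1/m)$ comes from an isoclinic isocrystal and has rank $n$ and degree $1$. We fix an isomorphism of isocrystals identifying it with $\cO(1/n)$. We also fix an $L$-basis of $E^m$, which identifies $\nu_*\cO^m$ with $\cO^n$. This gives embeddings
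$$\GL_m(E)\subseteq G,\qquad D_E^\times\subseteq D^\times$$
as the centralizers of $E$. By the Skolem-Noether theorem, all choices of such embeddings are conjugate. To keep the two actions apart, we write $\gamma$ for the element of $G$ and $\delta$ for the corresponding element of $D^\times$.

\begin{lemma}\label{fixedlocus}
The element $\delta$ acts on $\PP_L$ with order $p$. Its fixed locus is a disjoint union
$$Z=\coprod_{\iota:E\to C}Z_\iota$$
of linear subspaces of dimension $m-1$, indexed by the $L$-embeddings of $E$. The group $D_E^\times$ preserves each $Z_\iota$. The group $W_L$ permutes them transitively, and the stabilizer of $Z_{\iota_0}$ is $W_E$.
\end{lemma}

\begin{proof}
The fibre of $\nu$ over $\infty$ is the spectrum of $C\otimes_LE$, and so consists of points $\infty_\iota$. Hence $V=\bigoplus_\iota V_\iota$, where $V_\iota$ is the fibre of $\cO(1/m)$ at $\infty_\iota$. The element $\delta$ acts on $V_\iota$ by the scalar $\iota(\gamma)$. These scalars are distinct because $\gamma$ generates $E$, and they all have $p$-th power $a$. So $\delta$ has order $p$ on $\PP_L$, and its fixed locus is the union of the spaces $Z_\iota$ of one-dimensional quotients of $V_\iota$.

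The group $D_E^\times$ acts $E$-linearly, so it preserves each $V_\iota$. An element $w\in W_L$ acts on $C\otimes_LE$ by $w\otimes1$, which gives the last assertion.
\end{proof}

By construction $Z_{\iota_0}=\PP_E$.

\begin{proposition}\label{restriction}
There is a $W_E\times D_E^\times$-equivariant isomorphism
$$\cF_\pi|_{Z_{\iota_0}}\cong\cF^E_{\pi|_{\GL_m(E)}} .$$
It carries the action of $\delta$ to the endomorphism induced by $\gamma:\pi\to\pi$.
\end{proposition}

\begin{proof}
Let $u:\cO^m\to\cO(1/m)$ be a point of $\cM_E$. Then $\nu_*u$ is injective, and its cokernel is a line bundle on $\infty$ because $\nu$ maps $\infty_{\iota_0}$ isomorphically to $\infty$. So $u\mapsto\nu_*u$ is a morphism $\cM_E\to\cM_L$. It lies over the inclusion $\PP_E\subseteq\PP_L$ and is $\GL_m(E)\times D_E^\times$-equivariant. It is also $W_E$-equivariant, since the $\overline{\mathbb{F}}_p$-linear automorphism of $C^\flat$ attached to $w\in W_E$ is the same for $E$ and for $L$.

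Pulling back functions along this morphism gives an equivariant map $\cF_\pi|_{Z_{\iota_0}}\to\cF^E_\pi$. By Proposition \ref{stalk}, evaluation at a geometric point of $\cM_E$ identifies both stalks with $\pi$. So the map is an isomorphism.

Finally, let $f$ be a local section of $\cF^E_\pi$. Applying \eqref{centre} to $\gamma\in E^\times$, we get
$$(\delta f)(x)=f(\delta^{-1}x)=f(\gamma x)=\gamma f(x).\qedhere$$
\end{proof}

\section{Digression on Smith theory}\label{smith}

Let $\Delta=\langle\theta\rangle$ be cyclic of order $p$. For a module or a sheaf of modules $A$ over $k[\Delta]$, let $K(A)$ be the complex
$$A\xrightarrow{1-\theta}A\xrightarrow{N}A\xrightarrow{1-\theta}A\to\cdots$$
starting in degree $0$. Its cohomology in degree $i\geq1$ is $\Tt^i(A)$. This vanishes when $A$ is induced from the trivial group.

The next lemma is the usual localization argument. We write it out because our sheaves are $p$-torsion and are not constructible.

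\begin{lemma}\label{localization}
Let $\Delta$ act non-trivially on $X=\PP^d_C$ by $C$-automorphisms, with fixed locus $Z$. Let $\cF$ be a $\Delta$-equivariant \'etale sheaf of $k$-vector spaces on the adic space $X$. There are two first quadrant spectral sequences with the same abutment whose $E_2$-terms in total degree $r>2d$ are, respectively,
$$\Tt^{r-j}\big(H^j(X,\cF)\big)\quad\text{and}\quad H^j\big(Z,\Tt^{r-j}(\c F|_Z)\big),\qquad 0\leq j\leq 2d .$$
They are functorial in $\cF$. They are equivariant for all automorphisms of $(X,\cF)$, possibly semilinear over $C$, which commute with $\Delta$.
\end{lemma}

\begin{proof}
Let $Y$ be the analytification of the projective variety $\PP^d_C/\Delta$, and let $q:X\to Y$ be the quotient map. It is finite, and it is an \'etale $\Delta$-torsor away from $q(Z)$.

We use two facts about torsion \'etale sheaves from \cite[\S2.6 and Corollary 2.8.3]{Hub96}. First, direct image under a finite morphism is exact, and its stalks are the sums of the stalks over the geometric fibre. Second, cohomology on a quasi-compact separated rigid space of dimension $d$ over $C$ vanishes in degrees above $2d$.

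The sheaf $A=q_*\cF$ is a sheaf of $k[\Delta]$-modules on $Y$. Consider the two hypercohomology spectral sequences of the bounded below complex $K(A)$. The first has
$$E_1^{i,j}=H^j(Y,A)=H^j(X,\cF),$$
with differentials $1-\theta$ and $N$. So its $E_2^{i,j}$ is $\Tt^i(H^j(X,\cF))$ for $i\geq1$. The second has $E_2$-terms $H^j(Y,\cH^i(K(A)))$. In both, only $j\leq 2d$ occurs, so $i\geq1$ whenever the total degree exceeds $2d$.

Let $s:Z\to Y$ be the restriction of $q$, and consider the map $A\to s_*(\cF|_Z)$. At a geometric point of $q(Z)$ the fibre of $q$ is a single point, so the map is an isomorphism on stalks. At any other geometric point the stalk of $A$ is induced from the trivial group, and the stalk of the target is zero. Since $s_*$ is exact, it follows that
$$\cH^i(K(A))\cong s_*\Tt^i(\cF|_Z)\qquad(i\geq1).$$
This identifies the terms of the second spectral sequence. An automorphism commuting with $\Delta$ descends to $(Y,K(A))$, which gives the equivariance.
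\end{proof}

\section{Compatibility with automorphic induction}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The element $\delta^p=a$ acts trivially on $\PP_L$ and by $\omega(a)=\lambda^p$ on $\cF_\pi$. Hence $\theta=\lambda^{-1}\delta$ makes $\cF_\pi$ a $\Delta$-equivariant sheaf, and $W_L\times D_E^\times$ commutes with $\Delta$. We apply Lemma \ref{localization} with $d=n-1$. The first spectral sequence is the one required.

For the second, Lemma \ref{fixedlocus} shows that
$$H^j\big(Z,\Tt^i(\cF_\pi|_Z)\big)=\bigoplus_\iota H^j\big(Z_\iota,\Tt^i(\cF_\pi|_{Z_\iota})\big)$$
is induced from the summand for $\iota_0$, which is a representation of $W_E\times D_E^\times$. By Proposition \ref{restriction} and the exactness of $A\mapsto\cF^E_A$, we have
$$\Tt^i(\cF_\pi|_{Z_{\iota_0}})\cong\cF^E_{\Tt^i(\pi)} .$$
So this summand is $\cS^j_E(\Tt^i(\pi))$. It vanishes for $j>2m-2$.
\end{proof}

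\begin{remark}
As a check, take $\pi$ trivial, and let $\bar\epsilon$ be the mod $p$ cyclotomic character. The cohomology of $\PP^{n-1}$ has constituents $\bar\epsilon^{-i}$ for $0\leq i<n$. If $e=p$, then $\Ind_{W_E}^{W_L}1$ has constituents $\bar\epsilon^{-i}$ for $0\leq i<p$. The second spectral sequence therefore gives $\bar\epsilon^{-i-j}$ for $0\leq i<p$ and $0\leq j<m$. The two lists agree because $\bar\epsilon^{\,p}=\bar\epsilon$.
\end{remark}

From now on $m=1$. Let $A$ be a smooth representation of $E^\times$ on which $L^\times$ acts by a character. As $E^\times/L^\times$ is compact, $A$ is a union of finite-dimensional subrepresentations. So it is the direct sum of its generalized eigenspaces $A_\chi$. The functor $A\mapsto A_\chi$ is exact, and $\chi$ is a subquotient of $A$ if and only if the eigenspace $A[\chi]$ is non-zero.

\begin{lemma}\label{multfree}
The indecomposable summands in a decomposition of $I(\chi)$ are pairwise non-isomorphic.
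\end{lemma}

\begin{proof}
It is enough to show that $\mathrm{End}(I(\chi))$ is commutative. Suppose first that $E/L$ is cyclic. By Mackey's formula, this ring is a twisted group algebra of the stabilizer of $\chi$ in $\Gal(E/L)$. That group is cyclic, so the ring is generated by one element.

Otherwise $[E:L]=p$ and $\zeta_p\notin L$. Then $E(\zeta_p)/L(\zeta_p)$ is cyclic of degree $p$, and the restriction of $I(\chi)$ to $W_{L(\zeta_p)}$ is induced from a character of $W_{E(\zeta_p)}$. By the first case this restriction already has a commutative endomorphism ring.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
Choose $r\geq 2n$ with $\Tt^r(\pi)[\chi]\neq0$. By \eqref{rankone}, the second spectral sequence of Theorem \ref{main} has only the terms with $j=0$ in total degrees $r-1$, $r$ and $r+1$. So the common abutment in degree $r$ is
$$H^r=\Ind_{W_E}^{W_L}\Tt^r(\pi),$$
where $W_E$ acts through $\rec_E$. Taking the $\chi$-eigenspace for $D_E^\times=E^\times$ gives
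\begin{equation}\label{eigenspace}
H^r[\chi]\cong I(\chi)\otimes_k\Tt^r(\pi)[\chi],
\end{equation}
with $W_L$ acting on the first factor.

By the first spectral sequence, $H^r$ has a finite filtration whose graded pieces are subquotients of the $\Tt^{r-j}(\cS^j_L(\pi))$, and so of the $\cS^j_L(\pi)$. This proves (1).

Under the hypothesis of (2) the first spectral sequence also degenerates, and
$$H^r[\chi]\cong\rho\otimes_k\Tt^{r-j}(\tau)[\chi].$$
By \eqref{eigenspace}, $I(\chi)$ is a direct summand of a sum of copies of $\rho$. Being finite-dimensional, it is a direct summand of a finite such sum. By the Krull-Schmidt theorem and Lemma \ref{multfree}, it is then a direct summand of $\rho$. Both have dimension $n$.
\end{proof}

\section{Global setup}\label{globalsetup}

Let $F$, $v$, $F'=F(\gamma)$ and $\chi$ be as in Theorem \ref{global}. Put $a=\gamma^p$, $L=F_v$ and $E=F'\otimes_FF_v$. The basis $1,\gamma,\dots,\gamma^{n-1}$ of $F'$ embeds
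$$\bS=(\mathrm{Res}_{F'/F}\mathbb{G}_m)/\mathbb{G}_m$$
as a maximal torus of $\bG=\PGL_n$. The element $\gamma\in\bS(F)$ has order $p$ and is regular, so $\bS$ is the identity component of its centralizer. The group $\bS(F_v)$ is compact. We view $\chi$ as a character of $\bS(F)\backslash\bS(\A_f)$, where $\A_f=\A_{F,f}$.

Let $\Sigma$ be a finite set of finite places containing those above $p$, those where $a$ is not a unit, and those below the ramified places of $\chi$. We define $K^v=\prod_{w\neq v}K_w$ as follows.
\begin{itemize}
\item For $w\notin\Sigma$, let $K_w=\PGL_n(\cO_w)$.
\item For $w\in\Sigma\setminus\{v\}$, let $K_w=\langle\gamma\rangle K'_w$. Here $K_w'$ is a compact open subgroup normalized by $\gamma$, and small enough that $\chi$ is trivial on $K'_w\cap\bS(F_w)$.
\end{itemize}
Then $K^v$ contains the image of $\gamma$. Also $\chi$ is trivial on $K^v\cap\bS(\A_f^v)$, because $k^\times$ has no element of order $p$.

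Let $K_v$ run over the torsion-free compact open subgroups of $\bG(F_v)$ which are normalized by $\bS(F_v)$ and meet the centralizer of $\gamma$ inside $\ker(\chi_v)\subseteq\bS(F_v)$. These form a basis of neighbourhoods of $1$. Write $K=K_vK^v$, and let $X_\infty$ be the symmetric space of $\bG(F\otimes\mathbb{R})$. The group $\bG(F)$ acts freely and properly on $X_\infty\times\bG(\A_f)/K$. Let $X_K$ be the quotient manifold, and put
$$\tilde H^i=\varinjlim_{K_v}H^i(X_K,k).$$
This is an admissible representation of $\PGL_n(L)$; see \cite{CE12}.

The Hecke algebra $\mathbb{T}=k[T_w^{(j)}:w\notin\Sigma,\ 1\leq j\leq n]$ acts on $\tilde H^i$. Here $T_w^{(j)}$ is the double coset of $\mathrm{diag}(\varpi_w1_j,1_{n-j})$. With $q_w$ the order of the residue field at $w$, put
$$P_w(X)=\sum_{j=0}^n(-1)^jq_w^{j(j-1)/2}T_w^{(j)}X^j .$$
The ideal $\fm$ is defined by the congruences $P_w(X)\equiv\det(1-X\bar r(\mathrm{Frob}_w))$ for $w\notin\Sigma$. The action of $\mathbb{T}$ is locally finite, so $\tilde H^i_\fm$ is a direct summand of $\tilde H^i$.

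\begin{proposition}\label{eigenclass}
For some $i$, the character $\chi_v$ of $E^\times$ occurs in $\Tt^0(\tilde H^i_\fm)$ or in $\Tt^1(\tilde H^i_\fm)$.
\end{proposition}

\begin{proof}
Let $\Delta$ act on $X_K$ through right translation by $\gamma\in\bG(F_v)$. This is the same as right translation by $\gamma\in\bG(\A_f)$.

\emph{Step 1: the fixed locus.} A point $[x,gK]$ is fixed exactly when some $\gamma'\in\bG(F)$ satisfies $\gamma'x=x$ and $\gamma'gK=g\gamma K$. The action of $\bG(F)$ is free and proper. So $\gamma'$ is unique, satisfies $\gamma'^p=1$, and is a locally constant function of $(x,gK)$.

The fixed set in $X_\infty$ of an element of finite order is non-empty and convex. Therefore $\pi_0(X_K^\Delta)$ is the set of $\bG(F)$-orbits of pairs $(\gamma',gK)$ with $\gamma'^p=1$ and $\gamma'gK=g\gamma K$.

Define $f\in H^0(X_K^\Delta,k)$ by
$$f(\gamma,tK)=\chi(t)\qquad(t\in\bS(\A_f)),$$
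and let $f$ vanish on the orbits containing no pair of this form. We check that $f$ is well defined. Suppose that $h\in\bG(F)$ centralizes $\gamma$ and that $htK=t'K$. The $v$-component of $t'^{-1}ht$ lies in $K_v$ and centralizes $\gamma$, so it lies in $\bS(F_v)$. Hence $h\in\bS(F)$ and $t'^{-1}ht\in K\cap\bS(\A_f)$, which gives $\chi(t)=\chi(t')$.

The group $\bS(F_v)$ acts on $f$ by $\chi_v$.

\emph{Step 2: localization.} Fix $r>\dim X_K$. The equivariant cohomology of a free $\Delta$-space is the cohomology of its quotient. This gives the localization theorem \cite[Theorem 4.2]{Qui71}, in the form
\begin{equation}\label{borel}
H^r_\Delta(X_K,k)\xrightarrow{\ \sim\ }H^r_\Delta(X_K^\Delta,k)=\bigoplus_iH^i(X_K^\Delta,k)\otimes H^{r-i}(\Delta,k).
\end{equation}
Let $c$ be the class corresponding to $f\otimes u$, where $u$ generates $H^r(\Delta,k)$. It remains non-zero when $K_v$ shrinks, since the pullback of $f$ takes the value $1$ at the pair $(\gamma,K)$.

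\emph{Step 3: Hecke operators.} Let $w\notin\Sigma$. A Hecke operator at $w$ has the form $p_{1*}p_2^*$, for $\Delta$-equivariant finite coverings $p_1,p_2:X'\to X_K$. The space $p_1^{-1}(X_K^\Delta)$ is the disjoint union of two open subsets, namely $X'^\Delta$ and a free $\Delta$-space. The latter has no equivariant cohomology in degree $r$. So under \eqref{borel} the operator acts through the correspondence $X'^\Delta$.

The fibre of $p_1$ over a fixed point of type $(\gamma',gK)$ is a set of vertices in $\bG(F_w)/K_w$. Its $\Delta$-fixed points are the vertices fixed by $\gamma'$.

Now $\cO_w[\gamma]$ is the maximal order of $F'\otimes_FF_w$, because $w\nmid p$ and $a$ is a unit at $w$. Also $\det\gamma$ is a unit, so a lattice whose homothety class is fixed by $\gamma$ is itself fixed. Thus the vertices fixed by $\gamma$ are the classes of the fractional ideals, and they form the single orbit $\bS(F_w)K_w/K_w$. In particular the correspondence does not connect the support of $f$ to its complement.

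Let $T_w(j)$ be the operator which sums over all sublattices of colength $j$. By what precedes, it multiplies $c$ by $\sum_{\mathfrak a}\chi(\mathfrak a)$, where $\mathfrak a$ runs over the ideals of colength $j$ in $\cO_w[\gamma]$. Tamagawa's identity \cite{Tam63} states that $\sum_jT_w(j)X^j=P_w(X)^{-1}$. Hence $P_w(X)$ acts on $c$ by
$$\prod_{w'\mid w}\big(1-\chi(\varpi_{w'})X^{f(w'/w)}\big)=\det\big(1-X\bar r(\mathrm{Frob}_w)\big),$$
where $f(w'/w)$ is the residue degree. In other words $\fm c=0$.

\emph{Step 4: conclusion.} In the limit over $K_v$ we have a spectral sequence
$$H^{s}(\Delta,\tilde H^i)\Longrightarrow\varinjlim_{K_v}H^{s+i}_\Delta(X_K,k),$$
equivariant for $\mathbb{T}$ and $E^\times$. Localize it at $\fm$ and take generalized $\chi_v$-eigenspaces. The abutment in degree $r$ contains $c\neq0$. So $H^{r-i}(\Delta,\tilde H^i_\fm)_{\chi_v}\neq0$ for some $i\leq\dim X_K$. Since $r-i\geq1$, this group is $\Tt^{r-i}(\tilde H^i_\fm)_{\chi_v}$.
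\end{proof}

\section{The local-global compatibility}\label{lgc}

\begin{proof}[Proof of Theorem \ref{global}]
There is only one place of $F'$ above $v$, so $\bar r|_{W_L}\cong I(\chi_v)$. Take $i$ as in Proposition \ref{eigenclass}, and put $\pi=\tilde H^i_\fm$. Corollary \ref{local}(1) gives the assertion for $\pi$.

Quotients of admissible representations of $\GL_n(L)$ are admissible, and a non-zero admissible representation has an irreducible subrepresentation. So $\pi$ has a continuous increasing filtration, indexed by an ordinal, with irreducible admissible graded pieces. The functor
$$A\mapsto\big(\Tt^0(A)\oplus\Tt^1(A)\big)_{\chi_v}$$
is exact in the middle and commutes with filtered colimits. It is non-zero on $\pi$, hence on some graded piece $\sigma$. Corollary \ref{local}(1) applies to this $\sigma$.

It remains to see that $\sigma$ is a subquotient of $\tilde H^i[\fm]$. It is a subquotient of the subrepresentation $\pi'$ generated by $\pi^{K_v}$, for some $K_v$. The algebra $\mathbb{T}$ acts on $\pi'$ through a finite-dimensional local quotient. So the filtration by the $\pi'[\fm^s]$ is finite, and each of its graded pieces embeds in a finite sum of copies of $\pi'[\fm]$. Therefore $\sigma$ is a subquotient of $\pi'[\fm]\subseteq\tilde H^i[\fm]$.
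\end{proof}

We end by returning to the unitary groups of \cite{Liu21}. Here the global Galois representation is not assumed to be induced, and a single character in Tate cohomology constrains its local restriction.

Keep the hypotheses of \cite{Liu21}. Let $\Pi$ be the localized space of $\mathbb{Q}_p/\mathbb{Z}_p$-valued automorphic forms considered there, an admissible representation of $\GL_n(L)$. Let $(R,\fm)$ be its big Hecke algebra, a complete Noetherian local ring. Let $\bar\rho$ be the restriction to $W_L$ of the residual Galois representation, with scalars extended to $k$. By the uniformization and typicity results of \cite[\S\S2, 5, 7]{Liu21}, every irreducible $W_L$-subquotient of every $\cS_L^j(\Pi)$ is a constituent of the residual representation.

\begin{corollary}\label{unitary}
Assume, as in \cite{Liu21}, that the Pontryagin dual $\Pi^\vee$ is flat over $R$. Assume also that $\pi=\Pi[\fm]\otimes_{R/\fm}k$ has a central character. Let $[E:L]=n$, and let $\chi$ occur in $\Tt^0(\pi)$ or $\Tt^1(\pi)$. Then every constituent of $I(\chi)$ is a constituent of $\bar\rho$. In particular, if $I(\chi)$ is irreducible then $\bar\rho\cong I(\chi)$.
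\end{corollary}

\begin{proof}
Let $P_\bullet\to R/\fm$ be a resolution by finite free $R$-modules. By flatness, $\mathrm{Hom}_R(P_\bullet,\Pi)$ is a resolution of $\Pi[\fm]$ by finite sums of copies of $\Pi$. The associated spectral sequence shows that every irreducible $W_L$-subquotient of every $\cS^j_L(\pi)$ is a constituent of $\bar\rho$. Now apply Corollary \ref{local}(1).
\end{proof}

\end{document}
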